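\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\operatorname{Sf}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[The Reidemeister theorem for spatial surfaces]{A short proof of the Reidemeister theorem\\for compact surfaces in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzaki proved that two signed diagrams of trivalent graphs present isotopic surfaces in $S^3$ exactly when they are related by certain local moves, and that a shorter list of moves serves for oriented surfaces.
We give one short proof of both theorems.
Its main step is to correct an isotopy, before projecting it, so that no vertex of the spine ever turns over.
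\end{abstract}

\maketitle

\section{Introduction}
Reidemeister's theorem reduces isotopy of knots to a few local moves on diagrams.
There are analogues for spatial graphs~\cite{Kauffman} and for handlebody-knots~\cite{Ishii}.
Matsuzaki~\cite{M} gave one for compact surfaces in $S^3$, which are drawn by projecting a trivalent spine and recording the half twists of its bands.
There is an unoriented version and an oriented one (Theorems~\ref{THM:unoriented} and~\ref{THM:oriented} below).
The second underlies later work on invariants of such surfaces, for example~\cite{SZ}.

Two things have to be controlled: a change of spine, and an isotopy of a surface together with its spine.
We keep this division from~\cite{M} and replace the arguments for both parts.
In Section~\ref{SEC:spine}, a single innermost disk shows that any two spines are related by IH-moves.
It takes the place of the comparison of two arc systems, and its termination argument, in~\cite[Section~2]{M}.
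The theorems are stated in Section~\ref{SEC:diagram} and proved in Section~\ref{SEC:proof}.
There we rotate small balls around the vertices so that the surface faces upward at every vertex throughout the isotopy.
The twisting of each band is then one integer, which changes only when a curl appears or disappears.
As a result, the move that turns a vertex over never arises in the oriented case, and no sequence of moves has to be rewritten to remove it, as in~\cite[Section~4.2]{M}.
Nor do we need the case analysis of a spine crossing the folds of a surface~\cite[Lemma~4.3]{M}.
Section~\ref{SEC:closed} adds the extension to non-split surfaces with closed components, by the same standard argument as in~\cite{M}.

Several of the ideas have earlier sources.
The result of Section~\ref{SEC:spine} is dual to the classical fact that ideal triangulations are connected by flips; see Hatcher~\cite{Hatcher} for a proof by surgery on arcs.
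Our reduction step is a Stallings fold~\cite{Stallings} carried out inside the surface.
Keeping vertices parallel to the plane of projection goes back to the treatment of coupons in ribbon graphs by Reshetikhin and Turaev~\cite{RT,Turaev}, and the handling of small curls is that of Trace~\cite{Trace}.
Queffelec and Walker~\cite{QW} obtain moves for framed webs by transversality.
Finally, as noted in~\cite{M}, the unoriented theorem also follows from a Morse-theoretic result of Bobtcheva and Piergallini~\cite[Proposition~1.3.8]{BP}.
We do not assume any of these theorems.
Beyond elementary topology, we use only the general position argument behind Reidemeister's theorem for unframed knots.

\section{IH-moves for trivalent spines}\label{SEC:spine}
We work in the smooth category.
Surfaces are compact, possibly disconnected or non-orientable, and have no disk or sphere components.
Until Section~\ref{SEC:closed}, every component has non-empty boundary.
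A trivalent graph may have loops, multiple edges and circle components; a circle counts as an edge.
Near a vertex, a trivalent graph in a surface is modelled on a symmetric letter Y.

A \emph{spine} of a surface $F$ is a trivalent graph $G\subset\operatorname{int}F$ of which $F$ is a regular neighborhood.
Thus $F$ consists of a disk for each vertex and a band for each edge.
No cycle of $G$ is null-homotopic in $F$, and cutting $F$ along $G$ gives a collar $\partial F\times[0,1]$.
An \emph{IH-move} contracts an edge with distinct ends and expands the resulting four-valent vertex in the other way, all within a disk in $F$.

\begin{thm}\label{THM:spine}
Any two spines $G$ and $G'$ of $F$ are related by IH-moves and isotopies of $F$.
\end{thm}

\begin{proof}
Take one proper arc across each band of $G'$, and let $A$ be the union of these arcs.
It cuts $F$ into disks, which we call cells.
A cell has three sides in $A$, or two if it comes from a circle component.
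Any spine transverse to $A$ meets each cell in a forest.
Change $G$ by IH-moves and isotopies so that it is transverse to $A$ and $\#(G\cap A)$ is as small as possible.

\emph{Each arc of $A$ meets $G$.}
An arc that misses $G$ lies in the collar, so it cuts a disk off $F$.
The part of $G'$ in this disk is a finite graph with exactly one univalent vertex.
It therefore contains a cycle, which is impossible.

\emph{No arc of $A$ meets $G$ twice.}
Otherwise a subarc $\beta$ between consecutive intersection points cuts off from the collar a disk $\delta$ disjoint from $\partial F$.
Choose $\beta$ so that $\delta$ is innermost.
The rest of $\partial\delta$ is then a path $\gamma$ in $G$ that does not backtrack and whose interior misses $A$.
So $\gamma$ lies in the forest of one cell, and hence $\gamma$ and $\delta$ are embedded in $F$.
At each vertex on $\gamma$, the third edge branches off on the side away from $\delta$.
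An IH-move between two consecutive vertices on $\gamma$ merges their two branches into one and leaves $G\cap A$ unchanged.
We may thus assume that $\gamma$ has at most one branch.
Now push $\gamma$ across $\delta$ and slightly past $\beta$, as in Fig.~\ref{FIG:fold}.
Two points of $G\cap A$ disappear and at most one appears, contrary to minimality.

So in each cell, $G$ is a forest with one leaf on each side in $A$ and all other vertices trivalent.
Such a forest is a Y if there are three sides and an arc if there are two.
The same holds for $G'$, so $G$ is isotopic to $G'$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \x in {0,4.2}{
 \begin{scope}[xshift=\x cm]
 \fill[gray!20] (0,.6)--(.4,.6) arc(90:-90:.6)--(0,-.6)--cycle;
 \draw[dashed] (0,-1)--(0,1);
 \draw[thick] (-.8,.6)--(.4,.6) arc(90:-90:.6)--(-.8,-.6);
 \node at (.45,0) {$\delta$};
 \node at (-.25,0) {$\beta$};
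 \end{scope}}
\draw[thick] (.92,.3)--(1.7,.6) (.92,-.3)--(1.7,-.6);
\draw[->] (2.1,0)--node[above]{\small IH}(3,0);
\draw[thick] (5.2,0)--(5.5,0)--(5.9,.6) (5.5,0)--(5.9,-.6);
\draw[->] (6.3,0)--(7.2,0);
\begin{scope}[xshift=8.4cm]
 \draw[dashed] (0,-1)--(0,1);
 \draw[thick] (-.8,.6)--(-.4,0)--(-.8,-.6) (-.4,0)--(1.3,0)--(1.7,.6) (1.3,0)--(1.7,-.6);
\end{scope}
\end{tikzpicture}
\caption{Reducing the intersection of $G$ (solid) with $A$ (dashed).}
\label{FIG:fold}
\end{figure}

\section{Diagrams of spatial surfaces with boundary}\label{SEC:diagram}
A \emph{spatial surface} is a surface embedded in $\R^3\subset S^3$.
Let $\pr\colon\R^3\to\R^2$ be the vertical projection and $e_z$ the upward unit vector, and put $S^2=\R^2\cup\{\infty\}$.

\begin{Def}
A \emph{signed diagram} $D$ is a diagram of a spatial trivalent graph with finitely many extra bivalent vertices, each labelled $+1$ or $-1$.
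The surface $\Sf(D)$ has a horizontal disk for each trivalent vertex and a band for each edge.
The bands lie flat, except that they are separated at crossings and make a half twist at each bivalent vertex, right-handed for $+1$ and left-handed for $-1$.
We call $D$ a \emph{diagram} of every surface isotopic to $\Sf(D)$.

If $D$ has no bivalent vertices, the upper side of $\Sf(D)$ orients it.
We then call $D$ a diagram of every oriented surface isotopic to $\Sf(D)$ with this orientation.
\end{Def}

Diagrams are considered up to isotopy of $\R^2$, or of $S^2$ when we say so.
A \emph{curl} is the small loop in the classical first Reidemeister move, and its sign is the sign of its crossing.
The following moves are given by pictures in~\cite{M}; we describe them in words.

\begin{Def}
The \emph{Reidemeister moves} are these local changes and their inverses.
\begin{itemize}
\item[R0.] Cancel two adjacent bivalent vertices of opposite signs, or slide a bivalent vertex through a crossing.
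\item[R1.] Insert a curl of sign $\varepsilon$ together with two bivalent vertices of sign $-\varepsilon$.
\item[R2.] The classical second move.
\item[R3.] The classical third move.
\item[R4.] Turn over the disk of a trivalent vertex by a half turn about one of its edges. The other two edges acquire a crossing, and each of the three bands acquires a half twist.
\item[R5.] Pass a strand over or under a trivalent vertex.
\item[R6.] Make an IH-move in a disk free of crossings and bivalent vertices.
\item[R$\omega$.] Cancel two consecutive curls of opposite signs on the same side of a strand.
\end{itemize}
\end{Def}

Each move depicts an isotopy of $\Sf(D)$.
The next two statements are the main theorems of~\cite{M}, numbered 3.4 and 3.5 there.

\begin{thm}\label{THM:unoriented}
For diagrams $D$ and $D'$ of unoriented spatial surfaces $F$ and $F'$, the following are equivalent.
\begin{enumerate}
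\item[(a)] An ambient isotopy of $S^3$ takes $F$ to $F'$.
\item[(b)] Finitely many moves R0--R6 in $\R^2$ take $D$ to $D'$.
\end{enumerate}
\end{thm}

\begin{thm}\label{THM:oriented}
For diagrams $D$ and $D'$ of oriented spatial surfaces $F$ and $F'$, the following are equivalent.
\begin{enumerate}
\item[(a)] An ambient isotopy of $S^3$ takes $F$ to $F'$ as oriented surfaces.
\item[(b)] Finitely many moves R$\omega$, R2, R3, R5, R6 in $\R^2$ take $D$ to $D'$.
\item[(c)] Finitely many moves R2, R3, R5, R6 in $S^2$ take $D$ to $D'$.
\end{enumerate}
\end{thm}

\section{The proofs of Theorems~\ref{THM:unoriented} and~\ref{THM:oriented}}\label{SEC:proof}
Modulo R0, a signed diagram is a \emph{weighted diagram}: a diagram of a trivalent graph with an integer $w(e)$ on each edge $e$, namely the sum of the signs on $e$.
In these terms, R1 adds a curl of sign $\varepsilon$ to $e$ and subtracts $2\varepsilon$ from $w(e)$.
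The moves R2, R3, R5 and R6 keep the weights, and the middle edge in R6 has weight $0$.

Fix a spatial surface $F$.
A \emph{sided spine} $(G,o)$ is a spine $G$ with a local orientation of $F$ at each vertex; these need not be compatible with one another.
Under an embedding $f\colon F\to\R^3$, each local orientation determines a unit normal vector.
We call $f$ \emph{upright} if all these vectors have positive $z$-coordinate.
We call $f$ \emph{regular} if moreover $\pr\circ f|_G$ is an immersion whose only multiple points are transverse double points away from the vertices.
Any embedding can be made regular by rotating small balls around the vertices and then perturbing.

Let $f$ be upright, and suppose that the tangent vector $T$ of an edge $f(e)$ is nowhere vertical.
Let $\theta\colon e\to\R/\pi\mathbb Z$ be the angle of right-handed rotation about $T$ from the plane spanned by $T$ and $e_z\times T$ to the tangent plane of $f(F)$.
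We have $\theta=\pi/2$ exactly where the tangent plane is vertical.
This does not happen at a vertex, so we may define
\[
w(e)=\text{the algebraic number of times $\theta$ passes through $\pi/2$ along $e$}.
\]
This integer does not depend on the direction of $e$.
It is constant as long as $f$ stays upright and $T$ stays non-vertical.

A regular embedding $f$ thus gives a weighted diagram of $f(G)$.
If $f$ is isotopic in $S^3$ to the inclusion of $F$, we call this diagram a \emph{presentation} of $(G,o)$.
For instance, if $F=\Sf(D)$, then $D$ is a presentation of the core of $\Sf(D)$, sided by the upward normals.
Sided spines that are isotopic in $F$ have the same presentations, because $f$ can be precomposed with an isotopy of $F$.

\begin{lemma}\label{LEM:upright}
Two upright embeddings that are isotopic in $\R^3$ are isotopic through upright embeddings.
\end{lemma}

\begin{proof}
Let $f_t$, $t\in[0,1]$, be an isotopy between them.
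For a vertex $v$, put $p_t=f_t(v)$ and let $n_t$ be the normal vector there.
A generic path in the unit sphere misses a given point, so after a perturbation fixing $f_0$ and $f_1$ we have $n_t\ne-e_z$ for all $t$.
The shortest rotation taking $n_t$ to $e_z$ is then $\exp X_t$, where $X_t\in\mathfrak{so}(3)$ has angle less than $\pi$ and depends smoothly on $t$.

Choose $r>0$ so that at each time the balls of radius $r$ about the vertices are disjoint.
Let $\rho$ and $\chi$ be smooth functions with values in $[0,1]$ such that $\rho(s)=1$ near $s=0$ and $\rho(s)=0$ for $s\ge r$, while $\chi(0)=\chi(1)=0$ and $\chi(t)=1$ whenever $f_t$ is not upright.
On each of the balls put
\[
h_t(x)=p_t+\exp\bigl(\chi(t)\,\rho(|x-p_t|)\,X_t\bigr)(x-p_t),
\]
and let $h_t$ be the identity elsewhere.
This map rotates each sphere centered at $p_t$, so it is a diffeomorphism of $\R^3$.
It moves $n_t$ along a meridian toward $e_z$, and all the way to $e_z$ if $f_t$ is not upright.
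Since $h_0=h_1=\mathrm{id}$, the isotopy $h_t\circ f_t$ is as required.
\end{proof}

We now recall the general position statement behind Reidemeister's theorem.
After an arbitrarily small perturbation, an isotopy of curves in $\R^3$ projects to diagrams at all but finitely many times.
At each exceptional time there is one cusp, one tangency or one triple point, and the diagram changes by the first, second or third classical move, respectively.
This is an application of multijet transversality~\cite[Chapter~II, Theorem~4.13]{GG}; see~\cite{Roseman} or~\cite[Section~3]{Queffelec}.

\begin{prop}\label{PROP:isotopy}
Any two presentations of a sided spine $(G,o)$ are related by R1, R2, R3 and R5.
\end{prop}

\begin{proof}
Join the two regular embeddings by an isotopy $f_t$.
The track of $G$ is two-dimensional, so we may assume that it misses $\infty$.
Replacing $F$ by a thin neighborhood of $G$, we get an isotopy in $\R^3$.
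By Lemma~\ref{LEM:upright} we may take every $f_t$ to be upright, and this property survives small perturbations.

Now $\pr\circ f_t$ embeds a fixed neighborhood in $F$ of each vertex, for all $t$.
So nothing happens among the three edge ends at a vertex.
Put the isotopy in general position.
Besides the three classical events, the image of a vertex can meet that of an interior point of an edge.
This is two equations in two unknowns, so it occurs at isolated times, with the strand passing transversally across the vertex; it is an R5 move.
That two vertices have the same image is two equations in one unknown, and does not occur.

The weights are constant except at cusps.
Suppose that a cusp creates a curl of sign $\varepsilon$ on $e$.
Away from the cusp $\theta$ varies continuously, so the jump of $w(e)$ depends only on a short piece of the band.
We can therefore compute it after completing this piece to a closed band.
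For a closed band, $w+2\cdot\text{writhe}$ is the linking number of the core with the boundary, which is constant during an isotopy.
Hence $w(e)$ jumps by $-2\varepsilon$, and the change is an R1 move.
\end{proof}

\subsection{The proof of Theorem~\ref{THM:unoriented}}
A \emph{reversal} of a sided spine reverses the local orientation at one vertex.
An IH-move in a disk $\Delta\subset F$ is \emph{coherent} if it keeps the local orientations outside $\Delta$, and those inside, both before and after, come from one orientation of $\Delta$.

\begin{lemma}\label{LEM:local}
Two sided spines that differ by a reversal have presentations that differ by R4.
Two that differ by a coherent IH-move have presentations that differ by R6.
\end{lemma}

\begin{proof}
For a reversal at $v$, choose a regular embedding that is horizontal near $v$, and carry out the half turn of R4 in a small ball around the vertex.

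For an IH-move, contract the middle edge to a four-valent vertex $u$, with the local orientation of $\Delta$.
Make the embedding regular for this graph, again by local rotations and a perturbation.
A small disk around $u$ then projects diffeomorphically onto a region that the rest of the projected graph avoids.
Expanding $u$ in this disk in the two ways gives the two sided spines, up to isotopy in $F$.
The disk has no vertical tangent plane, so the middle edges have weight $0$ and the other weights agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:unoriented}]
Since the moves depict isotopies, (b) implies (a).
Assume (a).
We may take $F=\Sf(D)$ and $F'=\Sf(D')$.
Let $(G,o)$ be the core of $F$ with the upward normals.
Let $(G',o')$ be the core of $F'$ with the upward normals, pulled back to $F$ by the isotopy.
Then $D$ is a presentation of $(G,o)$, and $D'$ is a presentation of $(G',o')$.

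By Theorem~\ref{THM:spine}, isotopies and IH-moves lead from $G$ to $G'$.
Inserting reversals where needed, we can make each IH-move coherent and end with the local orientations $o'$.
By Lemma~\ref{LEM:local}, each reversal or IH-move is realized by R4 or R6 on suitable presentations.
Proposition~\ref{PROP:isotopy} links these presentations into one sequence of moves from $D$ to $D'$.
\end{proof}

\subsection{The proof of Theorem~\ref{THM:oriented}}
\begin{lemma}\label{LEM:curl}
Insert small curls into the edges of a diagram.
Up to R$\omega$, R2 and R3, the result depends only on the sum of the signs of the curls inserted into each edge.
\end{lemma}

\begin{proof}
A small curl slides through a crossing by R2 and R3.
Two consecutive curls of opposite signs cancel: by R$\omega$ if they lie on the same side of the strand, and by R2 and R3 (the Whitney trick) if they do not.
A curl can therefore change sides: create a suitable cancelling pair next to it, and cancel the old curl against the nearer new one.
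So the curls on an edge can be gathered at one place and on one side, and cancelled until all have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:oriented}]
(a)$\Rightarrow$(b).
Repeat the proof of Theorem~\ref{THM:unoriented}.
This time both $o$ and $o'$ come from the orientation of $F$.
If we use this orientation for every intermediate spine, no reversal is needed.
So $D$ and $D'$, with all weights $0$, are joined by a sequence of weighted diagrams using only R1, R2, R3, R5 and R6.
These moves keep all weights even.

In each diagram of the sequence, replace the weight $w(e)$ by small curls on $e$ whose signs add up to $w(e)/2$.
By Lemma~\ref{LEM:curl}, the result is well defined up to R$\omega$, R2 and R3, and up to these moves it is unchanged by an R1 move.
Each of the other moves remains a move of the same name, since the curls can be placed outside the disk where it occurs.
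This proves (b).

(b)$\Rightarrow$(c).
We realize R$\omega$ by the usual sweep around the sphere, as in~\cite{M}.
Take a small disk that meets the diagram in one arc.
Its complement in $S^2$ is also a disk, so the diagram can be drawn as a box closed up by this arc on the right.
Sweep the arc over the box by R2, R3 and R5, as in Fig.~\ref{FIG:sweep}, and bring it back to the right through $\infty$.
The arc has gained two consecutive curls of opposite signs on the same side.
Sweeping under the box, or starting from the left, gives the other forms of R$\omega$.

(c)$\Rightarrow$(a).
Build $\Sf(D)$ in a product neighborhood of $S^2$ in $S^3$.
Isotopies of $S^2$ and the moves in (c) induce isotopies of this surface that preserve its upper side.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.9]
\draw[fill=gray!20] (-.3,-.3) rectangle (.3,.3);
\draw[thick,rounded corners] (0,.3)--(0,1.1)--(.6,1.1)--(.6,-1.1)--(0,-1.1)--(0,-.3);
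\draw[->] (1.3,0)--(2.2,0);
\begin{scope}[xshift=3.6cm]
\draw[fill=gray!20] (-.3,-.3) rectangle (.3,.3);
\draw[thick] (0,.3)--(0,.5) (0,-.3)--(0,-.5);
\draw[thick,rounded corners] (0,.7)--(0,1.1)--(.6,1.1)--(.6,.6)--(-.7,.6)--(-.7,-.6)--(.6,-.6)--(.6,-1.1)--(0,-1.1)--(0,-.7);
\end{scope}
\end{tikzpicture}
\caption{Sweeping an arc over the rest of a diagram.}
\label{FIG:sweep}
\end{figure}

\begin{rmk}
The construction also shows that every surface has a diagram.
Given a regular embedding, shrink the surface toward its spine and level the vertex disks; the band along $e$ then makes $w(e)$ half twists.
If $o$ comes from an orientation of $F$, the weights are even and can be traded for curls.
The orientation of an annulus component can be adjusted by a half turn about its core.
\end{rmk}

\section{Diagrams of non-split spatial surfaces}\label{SEC:closed}
We now allow closed components.
A spatial surface $S$ is \emph{non-split} if every sphere in $S^3\setminus S$ bounds a ball in $S^3\setminus S$.
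Let $S^\circ$ be obtained by deleting an open disk from each closed component.
A \emph{diagram} of $S$ is a diagram of $S^\circ$ in which the components so punctured are marked; moves carry the marks along.
Some such convention has to be read into~\cite[Theorems~5.2 and~5.3]{M}, since otherwise $S$ and $S^\circ$ would have the same diagrams.
When only closed surfaces are compared, the marks can be ignored.

\begin{thm}
Theorems~\ref{THM:unoriented} and~\ref{THM:oriented} hold for non-split spatial surfaces $S$ and $S'$ that may have closed components.
\end{thm}

\begin{proof}
The moves found in Section~\ref{SEC:proof} match the components in the same way as the given isotopy.
So it suffices to show that $S$ and $S'$ are isotopic if and only if $S^\circ$ and $S'^\circ$ are isotopic as marked surfaces, with orientations in the oriented case.
One direction holds because any two disks in a closed connected surface are isotopic.

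For the other, assume $S^\circ=S'^\circ$, and let $\delta$ and $\delta'$ be the unions of the deleted disks.
Bend $\delta'$ slightly to one side along its boundary, and arrange that the interiors of $\delta$ and $\delta'$ meet transversally in circles.
A circle innermost in $\delta'$ bounds disks $d'\subset\delta'$ and $d\subset\delta$.
The sphere $d\cup d'$ meets $S$ only in $d$ and can be pushed off $S$, so it bounds a ball whose interior misses $S$.
Push $d'$, with any part of $\delta'$ inside the ball, across the ball and past $d$.
This fixes $S^\circ$ and reduces the number of circles.

When no circles remain, each disk of $\delta$ forms a sphere with the corresponding disk of $\delta'$.
As before, it bounds a ball whose interior misses $S$.
These balls are disjoint, since their boundaries are disjoint and each boundary meets $S$.
Pushing $\delta'$ across them takes $S'$ to $S$ and fixes $S^\circ$, so it also respects orientations.
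\end{proof}

\end{document}
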